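\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ns}[1]{\norm{#1}^2}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\rj}{\jump{\bar\rho}}
\newcommand{\br}{\bar\rho}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ls}{\lesssim}
\newcommand{\Ss}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
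\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dv}{div}

\title[Compressible viscous surface-internal waves]{The compressible viscous surface-internal wave problem: a short proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two horizontally periodic layers of viscous barotropic fluid under gravity, with a free upper surface and a free interface. Jang, Tice and Wang proved that the hydrostatic equilibrium is nonlinearly stable when the interfacial surface tension exceeds the Rayleigh--Taylor threshold. They obtained decay rates and, when the lighter fluid is on top, bounds that survive the vanishing surface tension limit. We give a short proof of their theorem. It rests on the weak form of the momentum equation, needs one product estimate for all forcing terms, and uses no regularity theory for the Stokes or Lam\'e systems. Boundedness and decay follow together from the monotonicity of one functional. For small surface tension $\sigma$ the proof also improves the exponential decay rate from order $\sigma$ to order $\sqrt\sigma$.
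\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

Let $\mathrm T^2=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)$ and $\ell,b>0$. Two immiscible fluids occupy the regions
\[
\Omega_-(t)=\{-b<y_3<\eta_-\},\qquad \Omega_+(t)=\{\eta_-<y_3<\ell+\eta_+\}
\]
of $\mathrm T^2\times\mathbb R$, where the functions $\eta_\pm(y_1,y_2,t)$ are unknown. Let $\Gamma_\pm(t)$ be the upper boundary of $\Omega_\pm(t)$ and let $\Sigma_b=\{y_3=-b\}$. We usually drop the subscripts $\pm$, and $\jump f=f_+-f_-$ denotes the jump across the interface.

Each fluid has a density $\tilde\rho$, a velocity $\tilde u$, a smooth pressure law $P>0$ with $P'>0$, and constant viscosities $\mu>0$, $\mu'\ge0$. With $\ast$ marking horizontal components and derivatives, put
\begin{gather*}
\Ss u=\mu\,\mathbb D^0u+\mu'\dv u\,I,\qquad \mathbb D^0u=\nabla u+\nabla u^T-\tfrac23\dv u\,I,\\
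\N=(-\nabla_\ast\eta,1),\qquad \Hc=\dv_\ast(\nabla_\ast\eta/|\N|).
\end{gather*}
Given gravity $g>0$, an atmospheric pressure $p_{atm}>0$ and surface tensions $\sigma_\pm\ge0$, the equations of motion are
\begin{equation}\label{euler}
\begin{cases}
\dt\tilde\rho+\dv(\tilde\rho\tilde u)=0&\text{in }\Omega_\pm(t)\\
\tilde\rho(\dt\tilde u+\tilde u\cdot\nabla\tilde u)+\nabla P(\tilde\rho)-\dv\Ss\tilde u=-g\tilde\rho e_3&\text{in }\Omega_\pm(t)\\
\dt\eta=\tilde u\cdot\N&\text{on }\Gamma_\pm(t)\\
(P(\tilde\rho)I-\Ss\tilde u)\N=(p_{atm}-\sigma_+\Hc)\N&\text{on }\Gamma_+(t)\\
\jump{P(\tilde\rho)I-\Ss\tilde u}\N=\sigma_-\Hc\N,\quad\jump{\tilde u}=0&\text{on }\Gamma_-(t)\\
\tilde u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}

\subsection{Equilibria}

A state of rest with $\eta_\pm=0$ has a density $\br(y_3)$ satisfying
\[
\p_3P(\br)=-g\br,\qquad P_+(\br_+(\ell))=p_{atm},\qquad\jump{P(\br)}=0.
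\]
We assume that a positive solution exists; see \cite[Section 1.2]{JTW} for the exact conditions. Write $\rho_1=\br_+(\ell)$ and $\rho^\pm=\br_\pm(0)$, and set
\[
h=P'(\br)/\br,\qquad\sigma_c=g\rj\max\{L_1^2,L_2^2\}.
\]
Then $h>0$ and $h\br'=-g$. The critical surface tension $\sigma_c$ has the sign of $\rj=\rho^+-\rho^-$.

\subsection{History and known results}

For one incompressible layer, Beale \cite{B} constructed global solutions with surface tension. Guo and Tice \cite{GT} treated the periodic problem without surface tension by their two-tier method, in which the decay of a low-order energy compensates for the growth of the highest norm of $\eta$. Tan and Wang \cite{TW} justified the vanishing surface tension limit, and Wang, Tice and Kim \cite{WTK} considered two incompressible layers.

The linear theory for two compressible layers is due to Guo and Tice \cite{GT_RT}. For \eqref{euler}, Jang, Tice and Wang proved local well-posedness \cite{JTW_lwp}, instability when $\sigma_-<\sigma_c$ \cite{JTW_nrt}, and stability when $\sigma_->\sigma_c$ \cite{JTW}. The last result is our subject, and we know of no other proof of it. Gui and Zhang \cite{GZ} and Sun and Wang \cite{SW} later treated one horizontally infinite compressible layer without surface tension. The first paper uses Lagrangian coordinates. The second, like \cite{JTW}, combines energy estimates with elliptic estimates for the Stokes and Lam\'e systems.

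\section{Reformulation and main results}

\subsection{Reformulation in flattened coordinates}

We use the coordinates and unknowns of \cite{JTW}. Let $\Omega_+=\mathrm T^2\times(0,\ell)$ and $\Omega_-=\mathrm T^2\times(-b,0)$, with upper boundaries $\Sigma_+$ and $\Sigma_-$. Put $\Omega=\Omega_+\cup\Omega_-$ and $\Sigma=\Sigma_+\cup\Sigma_-$.

The Poisson extension $\bar\eta_+$ has horizontal Fourier coefficients $e^{|\xi|(x_3-\ell)}\hat\eta_+(\xi)$. Those of $\bar\eta_-$ are $e^{|\xi|x_3}\hat\eta_-(\xi)$ for $x_3\le0$ and a finite sum $\sum_jc_je^{-\lambda_j|\xi|x_3}\hat\eta_-(\xi)$ for $x_3>0$. The constants $c_j$ and $\lambda_j>0$ are chosen so that the two pieces match to high order. By Parseval's identity,
\begin{equation}\label{poisson}
\norm{\bar\eta_\pm}_{H^k(\Omega)}\le C_k\norm{\eta_\pm}_{H^{k-1/2}(\mathrm T^2)},\qquad k=0,1,2,\dots.
\end{equation}
Let $\theta=\tilde b_1(x_3)\bar\eta_++\tilde b_2(x_3)\bar\eta_-$, where the smooth functions $\tilde b_1$ and $\tilde b_2$ take the values $0,0,1$ and $0,1,0$ at $-b,0,\ell$. Thus $\theta=\eta$ on $\Sigma$ and $\theta=0$ on $\Sigma_b$.

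For small $\eta$ the map $\Theta=x+\theta e_3$ takes $\Omega_\pm$ onto $\Omega_\pm(t)$, with Jacobian $J=1+\p_3\theta$. Put $\rho=\tilde\rho\circ\Theta$, $u=\tilde u\circ\Theta$ and $\A=(\nabla\Theta)^{-T}$. A subscript $\A$ means that $\nabla$ is replaced by $\A\nabla=\nabla-J^{-1}\nabla\theta\,\p_3$. The material derivative becomes
\[
D_t=\dt+v\cdot\nabla,\qquad v=\big(u_1,\,u_2,\,J^{-1}(u_3-\dt\theta-u_\ast\cdot\nabla_\ast\theta)\big),
\]
and \eqref{euler} becomes
\begin{equation}\label{ns}
\begin{cases}
D_t\rho+\rho\dv_\A u=0&\text{in }\Omega\\
\rho D_tu+\nabla_\A P(\rho)-\dv_\A\Ss_\A u=-g\rho e_3&\text{in }\Omega\\
\dt\eta+u_\ast\cdot\nabla_\ast\eta=u_3&\text{on }\Sigma\\
(P(\rho)I-\Ss_\A u)\N=(p_{atm}-\sigma_+\Hc)\N&\text{on }\Sigma_+\\
\jump{P(\rho)I-\Ss_\A u}\N=\sigma_-\Hc\N,\quad\jump u=0&\text{on }\Sigma_-\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
In particular $v_3=0$ on $\Sigma\cup\Sigma_b$. The density perturbation is $q=\rho-\br-\br'\theta$.

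\subsection{Local well-posedness}

Fix an integer $N\ge3$. In the notation of Section \ref{sec_def}, define
\begin{align*}
\E_n={}&\sum_{j=0}^n\ns{\dt^ju}_{2n-2j}+\ns q_{2n}+\ns\eta_{2n}+\sigma\ns\eta_{2n+1}\\
&+\sum_{j=1}^n\big(\ns{\dt^jq}_{2n-2j+1}+\ns{\dt^j\eta}_{2n-2j+3/2}\big),\\
\D_n={}&\sum_{j=0}^n\ns{\dt^ju}_{2n-2j+1}+\ns q_{2n}+\ns\eta_{2n-1/2}+\sigma^2\ns\eta_{2n+3/2}\\
&+\ns{\dt q}_{2n-1}+\ns{\dt\eta}_{2n-1/2}+\sigma^2\ns{\dt\eta}_{2n+1/2}\\
&+\sum_{j=2}^{n+1}\big(\ns{\dt^jq}_{2n-2j+2}+\ns{\dt^j\eta}_{2n-2j+5/2}\big),
\end{align*}
and $\F_n=\ns\eta_{2n+1/2}$. A solution of \eqref{ns} is \emph{regular} if, on each compact time interval, $\rho$ and $J$ have positive lower bounds, $\E_{2N}+\F_{2N}$ is bounded, and $\D_{2N}$ is integrable.

Time derivatives at $t=0$ are computed from the data $(q_0,u_0,\eta_0)$ by the first three equations of \eqref{ns}. The data are \emph{compatible} if the remaining equations and their first $2N-1$ time derivatives then hold at $t=0$. As in \cite{JTW}, the starting point is the following local result. It is the only fact about \eqref{ns} that we quote.

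\begin{theorem}[{\cite[Theorem 2.1]{JTW_lwp}}]\label{lwp}
Let $\sigma_\pm=0$ or $\sigma_\pm>0$, and fix $0<\rho_\ast<\rho^\ast$. There is a universal constant $\delta_0>0$ with the following property. If compatible data satisfy $\rho_\ast\le\rho_0\le\rho^\ast$, $\ns{\eta_0}_{4N-1/2}\le\delta_0$ and
\[
\ns{u_0}_{4N}+\ns{q_0}_{4N}+\ns{\eta_0}_{4N+1/2}+\sigma\ns{\nabla_\ast\eta_0}_{4N}\le E_0<\infty,
\]
then \eqref{ns} has a unique regular solution with these data on $[0,T]$, where $T>0$ depends on the data only through $E_0$.
\end{theorem}

\subsection{Main results}

The mass of each layer is conserved, so convergence to $\br$ requires
\begin{equation}\label{mass}
\int_{\Omega_\pm}\rho_0J_0=\int_{\Omega_\pm}\br.
\end{equation}
Put $m=4N-8$ and
\[
\G(T)=\sup_{t\le T}\E_{2N}+\int_0^T\D_{2N}\,dt+\sup_{t\le T}\,(1+t)^m\E_{N+2}+\sup_{t\le T}\frac{\F_{2N}}{1+t}.
\]
A constant is \emph{universal} if it depends only on $N$ and on the parameters of the problem other than $\sigma_\pm$. An \emph{admissible} constant $K\ge1$ may also depend on $\sigma_\pm$, but when $\rj<0$ we require $K\le C(1+\sigma_++\sigma_-)^j$ with $C$ and $j$ universal.

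\begin{theorem}\label{main}
Let $\sigma_\pm=0$ or $\sigma_\pm>0$, and suppose that $\sigma_->\sigma_c$. There is an admissible constant $K$ such that the following holds. If compatible data satisfy \eqref{mass} and $\E_{2N}(0)+\F_{2N}(0)\le1/K$, then \eqref{ns} has a unique regular solution with these data on $[0,\infty)$, and
\begin{equation}\label{main1}
\G(\infty)\le K\big(\E_{2N}(0)+\F_{2N}(0)\big).
\end{equation}
If $\sigma_0:=\min\{1,\sigma_+,\sigma_-\}>0$, then moreover
\begin{equation}\label{main2}
\E_{N+2}(t)\le Ke^{-\sqrt{\sigma_0}\,t/K}\E_{N+2}(0).
\end{equation}
\end{theorem}

\begin{remark}
This contains the stability theorem of \cite{JTW}. The three cases listed there are $\rj<0$ with $\sigma_\pm=0$; $\rj<0$ with $\sigma_\pm>0$; and $\rj>0$ with $\sigma_+>0$, $\sigma_->\sigma_c$. Each satisfies our hypothesis. The functionals of \cite{JTW} carry weights such as $\min\{1,\sigma\}$ in place of $\sigma$, and agree with ours up to admissible factors. For $\rj<0$ the exponential rate obtained there is $\sigma_0/K$, which \eqref{main2} improves.
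\end{remark}

The second theorem of \cite{JTW} is a consequence.

\begin{theorem}\label{limit}
Let $\rj<0$ and let $\sigma_\pm>0$ tend to zero. Suppose that the data $(q_0^\sigma,u_0^\sigma,\eta_0^\sigma)$ satisfy the hypotheses of Theorem \ref{main} and converge in $H^{4N}\times H^{4N}\times H^{4N+1/2}$. Then the limiting data are compatible for $\sigma_\pm=0$, and the solutions converge to the unique regular solution with $\sigma_\pm=0$ and these data. If $\G^0$ denotes $\G$ with $\sigma_\pm=0$, the convergence holds in every space that compactly contains $\{\G^0(\infty)<\infty\}$.
\end{theorem}

\subsection{Strategy and plan of the paper}

Like \cite{JTW}, we use an energy method. It is shorter for three reasons.

\textbf{One formulation.} The nonlinear terms in the stress conditions contain $\nabla u$, whose highest time derivative has no trace. For this reason \cite{JTW} works with two forms of the equations and proves eight lemmas about their forcing terms. In the weak form of Section \ref{sec_prelim} these boundary terms never arise. Every forcing term in the momentum balance, including the capillary one, is a bulk integral of a quadratic expression. We do not need its formula, and one product estimate bounds it.

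\textbf{No elliptic regularity.} In \cite{JTW} the dissipation is recovered by a double induction that alternates density estimates with Stokes estimates. Here the horizontal derivatives of $q$ and $\eta$ are estimated first, by duality (Section \ref{sec_horiz}). After that, each additional vertical derivative can be read off the equations (Section \ref{sec_vert}).

\textbf{One monotone functional.} A small multiple of any quantity whose time derivative is bounded by the dissipation can be added to the energy. In Section \ref{sec_combo} we apply this to the Sobolev norms of $u$, which replaces the two-phase Lam\'e estimates. In Section \ref{sec_apriori} we apply it to $\F_{2N}/(1+t)$ and to the weighted low-order energy. The result is a nonincreasing functional that controls all of $\G$. Section \ref{sec_proof} then proves the theorems.

Several ingredients come from earlier work. The two levels $N+2$ and $2N$ are those of \cite{GT}. The use of the sharp Poincar\'e inequality and of the mass constraints is from \cite{JTW}, where the duality argument also appears, for the undifferentiated unknowns. The identity \eqref{square} is the zero-frequency case of a computation in \cite{GT_RT}. The damping of $\p_3q$ goes back to Matsumura and Nishida \cite{MN}, and solving for $\p_3^2u$ is a familiar device in a slab; see for instance \cite{JZ}. Time weights like ours, in particular $\F_{2N}/(1+t)$, are used in \cite{SW}, and \eqref{split} is a form of Schonbek's Fourier splitting \cite{S}.

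\subsection{Definitions and terminology}\label{sec_def}

\textbf{Constants.} The letter $K$ denotes admissible constants that may change from line to line, and $X\ls Y$ means $X\le KY$. A number is \emph{small} if it is at most $1/K$ for a suitable admissible $K$. Note that $\sigma_\pm\ls1$.

\textbf{Norms.} We write $\norm\cdot_s$ for the $H^s$ norm on $\Omega$ or $\Sigma$, taken separately on the two components. Weights act componentwise: $\sigma\ns\eta_s=\sigma_+\ns{\eta_+}_s+\sigma_-\ns{\eta_-}_s$. On $\Sigma$ we use $\norm\eta_s=\norm{\Lambda^s\eta}_0$ with $\Lambda=(1-\Delta_\ast)^{1/2}$. The space of test fields is
\[
V=\{w\in H^1(\Omega;\mathbb R^3):\jump w=0\text{ on }\Sigma_-,\ w=0\text{ on }\Sigma_b\}.
\]

\textbf{Derivatives.} We write $\pa=\dt^{\alpha_0}\p_1^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3}$ and $|\alpha|=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. We call $\alpha$ \emph{horizontal} if $\alpha_3=0$. Only horizontal derivatives are applied on $\Sigma$.

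\section{Preliminaries}\label{sec_prelim}

In Sections \ref{sec_prelim}--\ref{sec_apriori} we assume that $\sigma_->\sigma_c$ and that $(q,u,\eta)$ is a regular solution on $[0,T]$ satisfying \eqref{mass} and $\E_{2N}\le\delta$, with $\delta$ small. The index $n$ is either $N+2$ or $2N$. Lemma \ref{time} justifies every differentiation of a norm in time.

\subsection{Estimate of the nonlinearities}

Collect the unknowns in the vector
\[
Z=(q,\ u,\ \nabla u,\ \bar\eta_\pm,\ \nabla\bar\eta_\pm,\ \dt\bar\eta_\pm,\ \sigma_\pm\nabla^2\bar\eta_\pm).
\]
A \emph{factor of order $k$} is a component of $\pa Z$ with $|\alpha|\le k$, or of $\pa u$ with $|\alpha|\le k+1$. For example, $\nabla q$ and $\dt u$ are factors of order one. Let $Y_k$ be the sum of the $L^2(\Omega)$ norms of the factors of order $k$. By \eqref{poisson},
\begin{align*}
Y_k\ls{}&\sum_{2j\le k+1}\norm{\dt^ju}_{k+1-2j}+\sum_{2j\le k}\norm{\dt^jq}_{k-2j}\\
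&+\sum_{2j\le k}\big(\norm{\dt^j\eta}_{k-2j+1/2}+\norm{\dt^{j+1}\eta}_{k-2j-1/2}+\sigma\norm{\dt^j\eta}_{k-2j+3/2}\big).
\end{align*}
Comparing with the definitions of $\E_n$, $\D_n$ and $\F_n$ gives
\begin{equation}\label{Y}
Y_{2n-1}^2\ls\min\{\E_n,\D_n\},\qquad Y_{2n}^2\ls\D_n+\F_n.
\end{equation}
We measure errors by
\[
\Lc=Y_{2N+2},\qquad\R=\Lc\sqrt{\D_n+\F_n}.
\]
By \eqref{Y},
\begin{equation}\label{L}
\Lc^2\ls\min\{\E_{N+2},\D_{N+2}\}\le\delta.
\end{equation}

The symbol $O_k$ stands for any finite sum of products
\[
a(x_3,Z)\,f_1\cdots f_r,\qquad r\ge2,
\]
where $f_i$ is a factor of order $k_i\le k$ and $k_1+\dots+k_r\le k+1$. In each layer the coefficients $a$ are fixed functions, independent of $\sigma$, that are smooth where $\rho,J>0$. Since $\rho$ and $J$ are affine in $Z$, Taylor's formula shows that such a function is $O_0$ if it vanishes to second order at $Z=0$.

\begin{lemma}\label{product}
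The following hold.
\begin{enumerate}
\item $\pa O_k=O_{k+|\alpha|}$.
\item If $F=a(x_3,Z)$ with $a(x_3,0)=0$, and $f$ is a factor of order one, then $\pa(Ff)=F\pa f+O_{|\alpha|}$.
\item $\norm{O_k}_0\ls\Lc Y_k$ for $k\le4N$. In particular $\norm{O_{2n}}_0\ls\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives (1). The remainder in (2) consists of terms $\p^\beta F\,\p^{\alpha-\beta}f$ with $\beta\ne0$. Here $\p^\beta F$ is a sum of products with at least one factor and total order at most $|\beta|$, while $\p^{\alpha-\beta}f$ has order $|\alpha|-|\beta|+1\le|\alpha|$.

For (3), estimate a factor of highest order in $L^2$. Every other factor has order at most $\lfloor(k+1)/2\rfloor\le2N$, so $\norm{f_i}_{L^\infty}\ls\norm{f_i}_2\ls\Lc$. For the same reason $Z$ is uniformly small, and so the coefficients are bounded.
\end{proof}

\subsection{Perturbed formulation -- weak form}

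Let $\gamma_+=g\rho_1$ and $\gamma_-=-g\rj$, and put $\T=\gamma-\sigma\Delta_\ast$ on $\Sigma$. The linearized force, potential energy and masses are
\begin{gather*}
\B(q,\eta;w)=-\int_\Omega hq\dv(\br w)+\int_\Sigma w_3\T\eta,\qquad
\W(q,\eta)=\int_\Omega hq^2+\int_\Sigma\eta\T\eta,\\
\M_+(q,\eta)=\int_{\Omega_+}q+\int_{\mathrm T^2}(\rho_1\eta_+-\rho^+\eta_-),\qquad
\M_-(q,\eta)=\int_{\Omega_-}q+\int_{\mathrm T^2}\rho^-\eta_-.
\end{gather*}
Since $\rho J=\br+q+\p_3(\br\theta)+(q+\br'\theta)\p_3\theta$, conservation of mass and \eqref{mass} give
\begin{equation}\label{M}
\M_\pm(\pa q,\pa\eta)=-\int_{\Omega_\pm}\pa\big[(q+\br'\theta)\p_3\theta\big]\qquad\text{for horizontal }\alpha.
\end{equation}

\begin{proposition}\label{weakform}
For all $w\in V$,
\begin{equation}\label{weak}
\int_\Omega\big(\rho J\dt u\cdot w+\Ss u:\nabla w\big)+\B(q,\eta;w)=\int_\Omega O_0\cdot(w,\nabla w).
\end{equation}
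For $|\alpha|\le4N$,
\begin{align}
D_t\pa q+\pa\dv(\br u)&=O_{|\alpha|}&&\text{in }\Omega,\label{qeq}\\
\dt\pa\eta+u_\ast\cdot\nabla_\ast\pa\eta&=\pa u_3+r^\alpha&&\text{on }\Sigma,\qquad\norm{r^\alpha}_{1/2}\ls\Lc Y_{|\alpha|}.\label{etaeq}
\end{align}
\end{proposition}

\begin{proof}
By density we may take $w$ smooth. Multiply the momentum equation by $Jw$ and integrate by parts, using $\p_j(J\A_{ij})=0$ in $\Omega$ and $J\A e_3=\N$ on $\Sigma$. This gives
\begin{multline*}
\int_\Omega\big(\rho JD_tu\cdot w+J\Ss_\A u:\nabla_\A w\big)\\
+\int_\Omega\big(g\rho Jw_3-(P(\rho)-p_{atm})J\dv_\A w\big)=\int_\Sigma\sigma\Hc\N\cdot w.
\end{multline*}
The first integrand differs from the one on the left of \eqref{weak} by $O_0\cdot(w,\nabla w)$.

To expand the second integrand, put $\bar p=P(\br)-p_{atm}$ and note that
\[
P(\rho)-p_{atm}=\bar p+\br hq-g\br\theta+O_0,\qquad
J\dv_\A w=\dv w+\p_3\theta\dv_\ast w_\ast-\nabla_\ast\theta\cdot\p_3w_\ast.
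\]
Because $\bar p'=-g\br$ and $h\br'=-g$, the integrand equals
\[
-\dv(\bar pw)-hq\dv(\br w)+\p_3\big(g\br\theta w_3-\bar p\theta\dv_\ast w_\ast\big)+\dv_\ast(\bar p\theta\p_3w_\ast)+O_0\cdot(w,\nabla w).
\]
The terms containing $\bar p$ integrate to zero, since $\bar p(\ell)=0$, $\jump{\bar p}=0$ and $w=0$ on $\Sigma_b$. The term $\p_3(g\br\theta w_3)$ integrates to $\int_\Sigma\gamma\eta w_3$.

For the capillary term we use the classical divergence form of the mean curvature vector. Summing over $i=1,2$,
\[
\Hc\N=\p_i\Big(|\N|e_i+\frac{\p_i\eta}{|\N|}\N\Big)=\Delta_\ast\eta\,e_3+\p_i\big(R_i(\nabla_\ast\eta)\big),
\]
where $R_i$ is smooth and vanishes to second order at $0$. Extend $R_i$ below $\Sigma_\pm$ as $R_i(\nabla_\ast\bar\eta_\pm)$. Integrating $\p_3(\p_iR_i\cdot w)$ over the slab $G_\pm$ between $\Sigma_b$ and $\Sigma_\pm$ gives
\[
\int_{\Sigma_\pm}\p_iR_i\cdot w=\int_{G_\pm}\big(\p_iR_i\cdot\p_3w-\p_3R_i\cdot\p_iw\big).
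\]
Since $Z$ contains $\sigma_\pm\nabla^2\bar\eta_\pm$, we have $\sigma_\pm\nabla\big(R_i(\nabla_\ast\bar\eta_\pm)\big)=O_0$. This proves \eqref{weak}.

From $D_t(x_3+\theta)=u_3$ we get $D_t\rho=D_tq+\br'u_3+\br''\theta v_3$. So the continuity equation reads $D_tq+\dv(\br u)=O_0$, and Lemma \ref{product}(1),(2) give \eqref{qeq}.

Finally, $r^0=0$. For $\alpha\neq0$, $r^\alpha$ is the trace of a combination of the products $\p^\beta u_\ast\cdot\nabla_\ast\p^{\alpha-\beta}\bar\eta_\pm$ with $\beta\ne0$. These are $O_{|\alpha|-1}$, so their $H^1$ norms are $\ls\Lc Y_{|\alpha|}$.
\end{proof}

\section{Horizontal energy evolution}\label{sec_horiz}

\subsection{Energy positivity}

The next lemma is the only place where $\sigma_->\sigma_c$ is used.

\begin{lemma}\label{positive}
Let $Q\in L^2(\Omega)$ and $\zeta\in H^{1/2}(\Sigma)$, with $\sigma\zeta\in H^{3/2}(\Sigma)$. Then
\begin{gather}
\W(Q,\zeta)\ge K^{-1}\big(\ns Q_0+\ns\zeta_0+\sigma\ns\zeta_1\big)-K|\M(Q,\zeta)|^2,\label{pos1}\\
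\norm Q_0+\norm\zeta_{-1/2}+\sigma\norm\zeta_{3/2}\ls\norm{\B(Q,\zeta;\cdot)}_{V^\ast}+|\M(Q,\zeta)|.\label{pos2}
\end{gather}
\end{lemma}

\begin{proof}
Split $(Q,\zeta)$ and the test field into their horizontal means and the remainders. This splitting is orthogonal for $\B$, $\W$ and all the norms, and $\M$ depends only on the means. We may therefore treat the two parts separately.

Step 1 -- Zero horizontal mean.
For nonzero frequencies $\xi$ we claim that
\begin{equation}\label{symbol}
1+\sigma(1+|\xi|^2)\ls\gamma+\sigma|\xi|^2.
\end{equation}
This is clear if $\gamma>0$, since $|\xi|^2\ge1/\max\{L_1^2,L_2^2\}$. Otherwise we are on $\Sigma_-$ with $\rj\ge0$, and the same bound gives $\gamma_-+\sigma_-|\xi|^2\ge(\sigma_--\sigma_c)|\xi|^2$. This proves \eqref{symbol}, and hence \eqref{pos1}.

By Lemma \ref{bog} there is a field $w$ vanishing on $\Sigma\cup\Sigma_b$ with $\dv(\br w)=-Q$ and $\norm w_1\ls\norm Q_0$. Then $\B(Q,\zeta;w)=\int_\Omega hQ^2$, so $\norm Q_0\ls\norm\B_{V^\ast}$. Next, every $\phi\in H^{1/2}(\Sigma)$ is the trace of $w_3$ for some $w\in V$ with $\norm w_1\ls\norm\phi_{1/2}$. Hence $\norm{\T\zeta}_{-1/2}\ls\norm\B_{V^\ast}+\norm Q_0$, and \eqref{symbol} gives \eqref{pos2}.

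Step 2 -- No horizontal dependence.
Subtracting $\M_\pm/|\Omega_\pm|$ from $Q$ in each layer, and using Cauchy's inequality, reduces both estimates to the case $\M=0$. Define a continuous function $\psi$ on $[-b,\ell]$ by $\psi(-b)=0$ and $(\br\psi)'=-Q$ in each layer. The conditions $\M_\pm=0$ say that $\psi(0)=\zeta_-$ and $\psi(\ell)=\zeta_+$. Since $h\br'=-g$, we have $hQ^2=h\br^2|\psi'|^2-g(\br\psi^2)'$. The integral of the last term cancels $\int_\Sigma\gamma\zeta^2$, so
\begin{equation}\label{square}
\B(Q,\zeta;\psi e_3)=\W(Q,\zeta)=\int_\Omega h\br^2|\psi'|^2.
\end{equation}
As $\norm Q_0+|\zeta|\ls\norm\psi_1\ls\norm{\psi'}_0$, both estimates follow.
\end{proof}

\subsection{Estimates}

We sort the terms of the dissipation by their number of vertical derivatives. For $0\le k\le2n$ let
\[
X_k=\sum_{|\alpha|\le2n,\ \alpha_3\le k}\big(\ns{\pa u}_1+\ns{\pa q}_0\big)+\ns\eta_{2n-1/2}+\sigma^2\ns\eta_{2n+3/2}.
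\]
A multi-index of odd order contains a spatial derivative. Therefore
\begin{equation}\label{odd}
\ns{\p^\beta u}_0\le\sum_{|\alpha|\le2n,\ \alpha_3\le k}\ns{\pa u}_1\le X_k\qquad\text{if }|\beta|\le2n+1,\ \beta_3\le k+1.
\end{equation}
The horizontal energy is
\[
A_0=\sum_{|\alpha|\le2n,\ \alpha_3=0}\Big(\int_\Omega\rho J|\pa u|^2+\W(\pa q,\pa\eta)\Big).
\]

\begin{proposition}\label{horizontal}
We have $\ddt A_0+K^{-1}X_0\ls\R\sqrt{\D_n}+\R^2$.
\end{proposition}

\begin{proof}
Let $\alpha$ be horizontal with $|\alpha|\le2n$, and write $(Q,U,\zeta)=\pa(q,u,\eta)$. Let $S$ be the sum of $\ns{\pa u}_1$ over all such $\alpha$.

Step 1 -- Energy identity.
Differentiating \eqref{weak} gives
\begin{equation}\label{weakalpha}
\langle\pa(\rho J\dt u),w\rangle+\int_\Omega\Ss U:\nabla w+\B(Q,\zeta;w)=\int_\Omega O_{2n}\cdot(w,\nabla w).
\end{equation}
Lemma \ref{product}(2) with $F=\rho J-\br$ shows that $\pa(\rho J\dt u)=\rho J\dt U+O_{2n}$. In particular $\rho J\dt U\in L^2(0,T;V^\ast)$, and we may take $w=U$. In $\B(Q,\zeta;U)$ we substitute for $\dv(\br U)$ from \eqref{qeq} and for $U_3$ from \eqref{etaeq}. Since $\dt(\rho J)U$ and $\dv(hv)Q$ are $O_{2n}$, Lemma \ref{time} yields
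\begin{multline*}
\frac12\ddt\Big(\int_\Omega\rho J|U|^2+\W(Q,\zeta)\Big)+\int_\Omega\Ss U:\nabla U\\
=\int_\Omega O_{2n}\cdot(Q,U,\nabla U)+\int_\Sigma r^\alpha\T\zeta-\int_\Sigma(u_\ast\cdot\nabla_\ast\zeta)\T\zeta.
\end{multline*}
By the definition of $\D_n$,
\[
\norm Q_0+\norm U_1+\norm\zeta_{-1/2}+\sigma\norm\zeta_{3/2}\ls\sqrt{\D_n},\qquad\ns\zeta_{1/2}\ls\D_n+\F_n.
\]
So the first two integrals on the right are $\ls\R\sqrt{\D_n}$. In the third we integrate by parts and interpolate:
\begin{align*}
-\int_\Sigma(u_\ast\cdot\nabla_\ast\zeta)\T\zeta
&=\int_\Sigma\Big(\tfrac12(\gamma\zeta^2+\sigma|\nabla_\ast\zeta|^2)\dv_\ast u_\ast-\sigma\sum_{i,j\le2}\p_iu_j\,\p_i\zeta\,\p_j\zeta\Big)\\
&\ls\Lc\norm\zeta_{1/2}\big(\norm\zeta_{-1/2}+\sigma\norm\zeta_{3/2}\big)\ls\R\sqrt{\D_n}.
\end{align*}
Summing over $\alpha$ and using Korn's inequality (Lemma \ref{korn}), we obtain
\[
\ddt A_0+K^{-1}S\ls\R\sqrt{\D_n}.
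\]

Step 2 -- Recovering $q$ and $\eta$.
It remains to show that $X_0\ls S+\R^2$. If $\pa=\dt\p^\beta$, then \eqref{qeq} gives $Q=-\dv(\br\p^\beta u)+O_{2n}$, so $\ns Q_0\ls S+\R^2$.

Now let $\alpha_0=0$. Then $\pa(\rho J\dt u)$ is a horizontal spatial derivative, of order at most one, of $\br\p^\beta\dt u+O_{2n}$, where $\beta$ is horizontal and $|\beta|\le2n-1$. Moving this derivative onto $w$ in \eqref{weakalpha} and using \eqref{odd} with $k=0$, we find
\[
\norm{\B(Q,\zeta;\cdot)}_{V^\ast}\ls\sqrt S+\R.
\]
Also $|\M(Q,\zeta)|\ls\R$ by \eqref{M}. We apply \eqref{pos2} and sum over $\alpha$.
\end{proof}

\section{The evolution of vertical derivatives}\label{sec_vert}

For $1\le k\le2n$ let $A_k$ be the sum of $\ns{\pa q}_0$ over all $\alpha$ with $|\alpha|\le2n$ and $\alpha_3=k$.

\begin{proposition}\label{vertical}
For $1\le k\le2n$ we have $\ddt A_k+K^{-1}X_k\ls X_{k-1}+\R^2$.
\end{proposition}

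\begin{proof}
Fix such an $\alpha$ and write $\pa=\p_3\p^\beta$. Let $\equiv$ denote equality up to terms whose $L^2$ norms are $\ls\sqrt{X_{k-1}}+\R$. These include $O_{2n}$ and the derivatives of $q$ of order at most $2n$ with at most $k-1$ vertical derivatives. By \eqref{odd} they also include the derivatives of $u$ of order at most $2n+1$ with at most $k$ vertical derivatives.

Testing \eqref{weak} with fields compactly supported in $\Omega_\pm$ gives
\[
\br\dt u-\mu\Delta u-(\mu/3+\mu')\nabla\dv u+\br\nabla(hq)=O_1.
\]
Apply $\p^\beta$. With $\nu=4\mu/3+\mu'$, all that survives is
\begin{equation}\label{algebra}
\mu\,\p_3\pa u_\ast\equiv0,\qquad\nu\,\p_3\pa u_3\equiv\br h\,\pa q.
\end{equation}
Similarly, \eqref{qeq} reduces to $D_t\pa q+\br\,\p_3\pa u_3\equiv0$. Hence
\[
D_t\pa q+\nu^{-1}\br^2h\,\pa q\equiv0.
\]
Multiply by $\pa q$ and integrate. Since $(\dv v)\pa q=O_{2n}$, Cauchy's inequality gives
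\[
\ddt\ns{\pa q}_0+K^{-1}\ns{\pa q}_0\ls X_{k-1}+\R^2.
\]
By \eqref{odd} and \eqref{algebra} we also have $\ns{\pa u}_1\ls\ns{\pa q}_0+X_{k-1}+\R^2$. Summing over $\alpha$ completes the proof.
\end{proof}

\section{Combined energy evolution estimates}\label{sec_combo}

\subsection{Comparison}

Let $\bar\E_n$ be the first line in the definition of $\E_n$, which omits the time derivatives of $q$ and $\eta$.

\begin{lemma}\label{comparison}
We have $\E_n\ls\bar\E_n+\Lc^2(\E_n+\F_n)$ and $\D_n\ls X_{2n}+\R^2$.
\end{lemma}

\begin{proof}
Lipschitz functions are multipliers on $H^{1/2}(\Sigma)$. So \eqref{qeq} and \eqref{etaeq} give
\begin{align*}
\norm{\dt\pa q}_0&\ls\norm{\pa(\br u)}_1+\Lc\big(Y_{|\alpha|}+\norm{\pa q}_1\big),\\
\norm{\dt\pa\eta}_{1/2}&\ls\norm{\pa u}_1+\Lc\big(Y_{|\alpha|}+\norm{\pa\eta}_{3/2}\big).
\end{align*}
The terms of $\E_n-\bar\E_n$ are controlled by the left sides with $|\alpha|\le2n-1$. For these $\alpha$ the norms of $u$ are $\ls\bar\E_n^{1/2}$, and the sums in parentheses are $\ls(\E_n+\F_n)^{1/2}$ by \eqref{Y}.

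The first line of $\D_n$ is controlled by $X_{2n}$. For the other terms, use both inequalities when $|\alpha|\le2n-1$, or when $|\alpha|=2n$ and $\alpha_0\ge1$. When $|\alpha|=2n$ and $\alpha_0=0$, use the second one multiplied by $\sigma$. In each case the right side is $\ls X_{2n}^{1/2}+\R$.
\end{proof}

\subsection{Synthesis}

\begin{proposition}\label{synthesis}
There is an absolutely continuous function $\tE_n(t)$ such that
\begin{equation}\label{key}
\ddt\tE_n+K^{-1}\D_n\le K\Lc^2\F_n,\qquad K^{-1}\E_n-K\Lc^2\F_n\le\tE_n\le K\E_n.
\end{equation}
\end{proposition}

\begin{proof}
Using the equivalent Sobolev norms $|\cdot|_k$ of Lemma \ref{time}(1), set
\[
A_{2n+1}=\sum_{j=0}^{n-1}|\dt^ju|_{2n-2j}^2,\qquad X_{2n+1}=\D_n.
\]
That lemma gives $\ddt A_{2n+1}\ls X_{2n}$. Together with Propositions \ref{horizontal} and \ref{vertical} and Lemma \ref{comparison}, this provides one admissible constant $K_0$ such that
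\[
\ddt A_k+K_0^{-1}X_k\le K_0\big(X_{k-1}+\R\sqrt{\D_n}+\R^2\big),\qquad0\le k\le2n+1,
\]
where $X_{-1}=0$. Define
\[
\tE_n=\sum_{k=0}^{2n+1}K_0^{-2k}A_k.
\]
In the corresponding sum of inequalities every $X_k$ cancels except the last. Thus $\ddt\tE_n+K^{-1}\D_n\ls\R\sqrt{\D_n}+\R^2$. Since $\R^2=\Lc^2(\D_n+\F_n)$ and $\Lc$ is small, Cauchy's inequality gives the first part of \eqref{key}.

The bound $\tE_n\ls\E_n$ follows from the definitions. For the lower bound, note that \eqref{M} vanishes unless $\pa=\dt^j$. In that case $j\le n$, and the Leibniz rule and the Cauchy--Schwarz inequality bound it by $K\E_n$. Hence \eqref{pos1} gives $\tE_n\ge K^{-1}\bar\E_n-K\E_n^2$. We conclude by Lemma \ref{comparison}, since $\E_n$ and $\Lc$ are small.
\end{proof}

\section{A priori estimates}\label{sec_apriori}

\begin{lemma}\label{interp}
For every $R>0$,
\begin{equation}\label{split}
\E_{N+2}\ls R\,\D_{N+2}+R^{1-m}\D_{2N}.
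\end{equation}
Moreover $\sqrt{\sigma_0}\,\E_{N+2}\ls\D_{N+2}$.
\end{lemma}

\begin{proof}
Every term of $\E_n$ is bounded by $\D_n$, except for $\ns\eta_{2n}+\sigma\ns\eta_{2n+1}$. Since $R+R^{1-m}\ge1$ and $\D_{N+2}\le\D_{2N}$, only this term needs attention. With $\lambda=(1+|\xi|^2)^{1/2}$, the weights of $|\hat\eta(\xi)|^2$ in $\E_n$ and $\D_n$ are
\[
a_n=\lambda^{4n}(1+\sigma\lambda^2),\qquad d_n=\lambda^{4n-1}(1+\sigma^2\lambda^4).
\]
Therefore
\[
\frac{a_n}{d_n}\le\frac{2\lambda}{1+\sigma\lambda^2}\le\min\{2\lambda,\sigma^{-1/2}\}.
\]
This gives the second claim. The first follows from $\lambda\le R+R^{1-m}\lambda^m$ and $\lambda^md_{N+2}=d_{2N}$.
\end{proof}

\begin{theorem}\label{apriori}
If $\delta$ is small and $\G(T)\le\delta$, then $\G(T)\ls\E_{2N}(0)+\F_{2N}(0)$, and \eqref{main2} holds on $[0,T]$. The constants do not depend on $T$ or $\delta$.
\end{theorem}

\begin{proof}
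Step 1 -- The $N+2$ level.
Since $N\ge3$, we have $\F_{N+2}\le\E_{2N}\le\delta$. By \eqref{L}, the error terms in \eqref{key} can be absorbed when $n=N+2$:
\[
\ddt\tE_{N+2}+K^{-1}\D_{N+2}\le0,\qquad\E_{N+2}\ls\tE_{N+2}\ls\E_{N+2}.
\]
The second part of Lemma \ref{interp} now gives \eqref{main2}. The first part gives
\[
\ddt\big[(1+t)^m\tE_{N+2}\big]\le K(1+t)^{m-1}\big(R\,\D_{N+2}+R^{1-m}\D_{2N}\big)-K^{-1}(1+t)^m\D_{N+2}.
\]
Choosing $R=(1+t)/K^2$, we obtain
\begin{equation}\label{ap1}
\ddt\big[(1+t)^m\tE_{N+2}\big]\ls\D_{2N}.
\end{equation}

Step 2 -- The transport estimate.
Let $s=4N+1/2$. Apply $\Lambda^s$ to the kinematic condition and pair with $\Lambda^s\eta$. By Lemma \ref{commutator} and the trace theorem,
\[
\ddt\F_{2N}\ls(1+\norm\eta_3)\norm u_{4N+1}\norm\eta_s+\norm u_4\ns\eta_s\ls\sqrt{\D_{2N}\F_{2N}}+\Lc\F_{2N}.
\]
By \eqref{L} and $\G(T)\le\delta$, we have $\Lc^2\ls\delta(1+t)^{-2}$. So for small $\delta$, Cauchy's inequality gives
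\begin{equation}\label{ap2}
\ddt\frac{\F_{2N}}{1+t}+\frac{\F_{2N}}{2(1+t)^2}\ls\D_{2N}.
\end{equation}

Step 3 -- Monotonicity.
With the same bound on $\Lc$, \eqref{key} for $n=2N$ implies
\begin{equation}\label{ap3}
\ddt\tE_{2N}+K^{-1}\D_{2N}\le\frac{K\delta\F_{2N}}{(1+t)^2},\qquad\tE_{2N}\ge K^{-1}\E_{2N}-\frac{K\delta\F_{2N}}{1+t}.
\end{equation}
Fix one constant $K$ for \eqref{ap1}--\eqref{ap3}. Let $\varepsilon=1/(4K^2)$, require $K\delta\le\varepsilon/2$, and set
\[
\Psi=\tE_{2N}+\varepsilon(1+t)^m\tE_{N+2}+\varepsilon\frac{\F_{2N}}{1+t}.
\]
Then
\[
\ddt\Psi+\frac{\D_{2N}}{2K}\le0,\qquad\E_{2N}+(1+t)^m\E_{N+2}+\frac{\F_{2N}}{1+t}\ls\Psi.
\]
Integrating in time gives $\G(T)\ls\Psi(0)\ls\E_{2N}(0)+\F_{2N}(0)$.
\end{proof}

\section{Proof of main results}\label{sec_proof}

We first check that every regular solution is continuous in time in the norms that make up $\E_{2N}+\F_{2N}$. The identities of Section \ref{sec_prelim} and \eqref{weakalpha} hold without smallness, and their error terms are square integrable in time. Lemma \ref{time}(2), applied to $\pa q$ and $\Lambda^{4N+1/2}\eta$, gives the continuity of $q$ in $H^{4N}$ and of $\eta$ in $H^{4N+1/2}$. Part (3) applies to $\dt^{2N}u$. Part (1) covers all other terms except $\dt\eta$ and $\dt q$, whose continuity then follows from \eqref{ns}. Consequently $\G$ is continuous, and $(q,u,\eta)(t)$ is a compatible set of data at every time.

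\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ as in Theorem \ref{apriori}, with $1/\delta$ admissible. After reducing it, we may assume that $\E_{2N}\le\delta$ implies $\ns\eta_{4N-1/2}\le\delta_0$ and $\frac12\min\br\le\rho\le2\max\br$. Let $K_1$ be the constant in the bound for $\G$ in Theorem \ref{apriori}, and suppose that
\[
\E_{2N}(0)+\F_{2N}(0)\le\delta/(4K_1).
\]
Theorem \ref{lwp} gives a unique regular solution on a maximal interval $[0,T^\ast)$. We have $\G(0)\le\delta/2$, and by Theorem \ref{apriori} the bound $\G(T)\le\delta$ implies $\G(T)\le\delta/4$. By continuity, $\G(T)\le\delta/4$ for all $T<T^\ast$.

If $T^\ast$ were finite, then $\E_{2N}+\F_{2N}\le\delta(1+T^\ast)$ on $[0,T^\ast)$. Theorem \ref{lwp} would apply at every $t<T^\ast$ with the same existence time, and would extend the solution beyond $T^\ast$. Hence $T^\ast=\infty$, and Theorem \ref{apriori} gives \eqref{main1} and \eqref{main2}.
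\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By \eqref{main1}, the solutions satisfy $\G^0(\infty)\le\G(\infty)\le1$. Since $4N\ge12$, they are bounded in $C^3$ in space and time on each closed layer. By the Arzel\`a--Ascoli theorem, every sequence $\sigma\to0$ has a subsequence along which they converge in $C^2$, locally in time. The limit solves \eqref{ns} with $\sigma_\pm=0$ and the limiting data. By weak lower semicontinuity it satisfies $\G^0(\infty)\le1$, and the positive lower bounds for $\rho$ and $J$ persist, so it is regular. Its data are therefore compatible, and it is unique by Theorem \ref{lwp}. Thus the whole family converges. The uniform bound on $\G^0(\infty)$ gives convergence in the stated spaces.
\end{proof}

\appendix

\section{Analytic tools}

\subsection{Korn inequality and the divergence equation}

\begin{lemma}\label{korn}
For $w\in V$ we have $\ns w_1\ls\int_\Omega\Ss w:\nabla w$.
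\end{lemma}

\begin{proof}
We have $\Ss w:\nabla w\ge\frac\mu2|\mathbb D^0w|^2$. On a bounded Lipschitz domain in $\mathbb R^3$ one has $\norm w_1\le C(\norm{\mathbb D^0w}_0+\norm w_0)$ by \cite[Theorem 1.1]{D}. The kernel of $\mathbb D^0$ consists of the conformal Killing fields, which are polynomials. We apply these facts to a period cell of $\mathrm T^2\times(-b,\ell)$. By Rellich's theorem, the term $\norm w_0$ can be dropped if $\mathbb D^0$ is injective on $V$. A horizontally periodic polynomial depends only on $x_3$. For such a field $\mathbb D^0w=0$ forces $\p_3w=0$, and the condition on $\Sigma_b$ gives $w=0$.
\end{proof}

The next lemma is Bogovski\u{\i}'s theorem \cite[Theorem III.3.1]{G}, applied to a period cell.

\begin{lemma}\label{bog}
If $f\in L^2(\Omega_\pm)$ has integral zero, there is a field $w\in H^1_0(\Omega_\pm)$ with $\dv w=f$ and $\norm w_1\le C\norm f_0$.
\end{lemma}

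\subsection{A commutator estimate}

We use an elementary case of the Kato--Ponce inequality.

\begin{lemma}\label{commutator}
On $\mathrm T^2$, for $s\ge1$,
\[
\norm{\Lambda^s(a\nabla_\ast f)-a\nabla_\ast\Lambda^sf}_0\le C_s\big(\norm a_s\norm f_3+\norm a_3\norm f_s\big).
\]
\end{lemma}

\begin{proof}
With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the mean value theorem gives
\[
|\langle\xi\rangle^s-\langle\xi'\rangle^s|\,|\xi'|\le C_s\big(\langle\xi-\xi'\rangle^s|\xi'|+|\xi-\xi'|\langle\xi'\rangle^s\big).
\]
Now use Young's convolution inequality and $\sum_\xi|\xi||\hat f(\xi)|\le C\norm f_3$.
\end{proof}

\subsection{Differentiation in time}

The following facts are standard. We write $L^2_t$ and $C_t$ for spaces on $[0,T]$.

\begin{lemma}\label{time}
Let $v$ and $\rho J$ come from a regular solution.
\begin{enumerate}
\item For $1\le k\le4N$ there is an equivalent norm $|\cdot|_k$ on $H^k(\Omega)$ with the following property. If $f\in L^2_tH^{k+1}$ and $\dt f\in L^2_tH^{k-1}$, then $f\in C_tH^k$ and
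\[
\Big|\ddt|f|_k^2\Big|\le C\norm f_{k+1}\norm{\dt f}_{k-1}.
\]
On $\Sigma$ this holds for every real $k$, with the usual norm.
\item If $f,D_tf\in L^2_tL^2(\Omega)$, then $f\in C_tL^2$. For $\phi(x)$ smooth on each closed layer,
\[
\ddt\int_\Omega\phi f^2=\int_\Omega\big(2\phi fD_tf+\dv(\phi v)f^2\big).
\]
The same holds on $\Sigma$ with $u_\ast$ in place of $v$.
\item If $U\in L^2_tV$ and $\rho J\dt U:=\dt(\rho JU)-\dt(\rho J)U\in L^2_tV^\ast$, then $U\in C_tL^2$ and
\[
\ddt\int_\Omega\rho J|U|^2=2\langle\rho J\dt U,U\rangle+\int_\Omega\dt(\rho J)|U|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $f_\pm$ to $\mathrm T^2\times\mathbb R$ by a higher-order reflection and a cutoff, chosen to be bounded on $H^j$ for all $0\le j\le4N+1$. Let $|f|_k$ be the $H^k$ norm of the pair of extensions, defined by the Fourier transform. The claim then follows from the Cauchy--Schwarz inequality in frequency, as it does on $\Sigma$.

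For (2), note that $v$ is $C^1$ and tangent to the boundary of each layer. Its flow $\Phi_t$ is therefore a $C^1$ diffeomorphism of the layer, and $\dt(f\circ\Phi_t)=(D_tf)\circ\Phi_t$. A change of variables gives the result.

For (3), let $U_\varepsilon$ be a mollification of $U$ in time, one-sided near the endpoints. Since $\rho J$ is $C^1$, Friedrichs' commutator lemma shows that $\rho J\dt U_\varepsilon\to\rho J\dt U$ in $L^2_tV^\ast$. The identity holds for $U_\varepsilon-U_{\varepsilon'}$, so $U_\varepsilon$ converges in $C_tL^2$. It also holds for $U_\varepsilon$, and we pass to the limit.
\end{proof}

\end{document}
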